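\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{THEOREM}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The Linear Criterion without Translation Invariance]
{The Linear Criterion for the BCS Functional without Translation Invariance}
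\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hainzl, Hamza, Seiringer and Solovej proved that the normal state of the
translation-invariant BCS functional is unstable if and only if it is linearly
unstable. We determine, up to universal constants, the range of parameters in
which this remains true when all periodic spin-singlet states are admitted. For
pair potentials of range $R$, of any sign and strength, the linear criterion is
exact if $\mu\le c\max\{T,R^{-2}\}$. If $\mu\ge C\max\{T,R^{-2}\}$, it fails for
some smooth potential. We also construct a potential for which the gas is normal
at low and at high temperatures but superfluid in between. This gives a negative
answer to a question of Roos on the existence of a unique critical temperature.
\end{abstract}

\maketitle

\section{Introduction}

In BCS theory a Fermi gas is superfluid if some paired state has a lower free
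energy than the normal, Fermi-Dirac state. This is a global and nonlinear
condition. In practice, however, the critical temperature is computed by
linearizing around the normal state.

For translation-invariant states this procedure was justified by Hainzl, Hamza,
Seiringer and Solovej \cite[Theorem~1]{HHSS}. For every pair potential
$V\in L^{3/2}(\R^3)$, chemical potential $\mu$ and temperature $T\geq0$, they
showed that the normal state is unstable precisely when the gap equation has a
non-trivial solution, and that this happens precisely when
\begin{equation}\label{KV}
\frac{p^2-\mu}{\tanh\frac{p^2-\mu}{2T}}+V
\end{equation}
has a negative eigenvalue. Since \eqref{KV} increases with $T$, a single critical
temperature $T_c$ separates the two phases.

The purpose of the present paper is to remove the assumption of translation
invariance. Singlet pairs may then carry any total momentum, and several momenta
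may be superposed. The entropy inequality of \cite{HLS,FHSS} gives a sufficient
condition for the stability of the normal state in this larger class. It yields
the exact critical temperature if \eqref{KV} has an even ground state at $T_c$,
for instance if $\hat V\leq0$; see \cite{HS,DGHL,Roos}. For general $V$, Roos
\cite{Roos} showed in one dimension that this sufficient condition can be far from
the necessary condition given by the Hessian. She posed the problem of deciding
whether a unique critical temperature exists, and where it lies between the two
bounds.

We prove that the linear criterion is exact for \emph{every} potential whose range
is small compared to $\mu^{-1/2}$. This is the dilute regime in which Leggett
\cite{Leg} proposed the functional. The criterion is also exact for potentials of
arbitrary range if $\mu/T$ is below a universal constant. Neither result requires a
sign condition, weak coupling, or information on the ground state of \eqref{KV}.

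Beyond these two regimes the criterion is false. We construct a smooth, compactly
supported potential for which the normal state has a strictly positive Hessian but
is not a minimizer. For a second potential there is no critical temperature at
all, since superfluidity disappears again upon cooling. A failure of the linear
criterion is known for spin-imbalanced gases, where it was proved by Lemm and Roos
\cite{LR} following \cite{FHS}. Our examples have no imbalance and no external
field. Pairing at non-zero momentum without a field has been studied in the physics
literature, e.g., in a lattice model in \cite{LKK}.

The mechanism behind the examples is as follows. The potential confines the
relative coordinate of a pair to a long tube, whose lowest modes have momenta
$\pm k$ along the axis. A weak perturbation attracts pairs of total momentum $2k$
and repels those of total momentum zero. This step adapts the one-dimensional
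example in \cite{Roos}. The moving pairs are obstructed by the Pauli principle,
because part of their wave function has one particle inside and one outside the
Fermi sphere. The obstruction can be overcome either by a finite pairing amplitude
or by a small positive temperature, and this produces the two examples.

\section{Model and Main Results}

We use the periodic functional of \cite{FHSS,HS,DGHL}, with an arbitrary lattice of
periods. The symbol $\Tr$ denotes the trace per unit volume,
$\|A\|_r=(\Tr|A|^r)^{1/r}$, and a bar denotes complex conjugation. The Fourier
transform is unitary. We put $h=p^2-\mu$ and
\[
K_T(x)=\frac{x}{\tanh(x/2T)},\qquad K_0(x)=|x|,\qquad K=K_T(h).
\]
The function $K_T$ is even and convex, and
$\max\{|x|,2T\}\le K_T(x)\le|x|+2T$.

\begin{definition}
Let $\de$ be the set of operators
\[
\Gamma=\begin{pmatrix}\gm&\al\\ \bar\al&1-\bar\gm\end{pmatrix},\qquad
0\le\Gamma\le1,
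\]
on $L^2(\R^3)\oplus L^2(\R^3)$ that commute with the translations of some lattice
$\Lambda$ and satisfy $\Tr(1+p^2)\gm<\infty$. Expand the kernel of $\al$ as
\[
\al(x,y)=\sum_{Q\in\Lambda^*}e^{iQ\cdot y}\al_Q(x-y).
\]
For real and even $V\in L^{3/2}(\R^3)$ and $T\ge0$, the free energy is
\begin{equation}
\F_T(\Gamma)=\Tr h\gm+\sum_Q\int V|\al_Q|^2+T\Tr\Gamma\ln\Gamma .
\end{equation}
\end{definition}

The kernel of $\al$ is symmetric, as it must be for singlet pairs. Hence $\al_Q$
belongs to
\[
\Hs_Q=\{\psi\in H^1(\R^3):\ \psi(x)=e^{iQ\cdot x}\psi(-x)\},
\]
that is, $\hat\al_Q(Q-p)=\hat\al_Q(p)$. On translation-invariant states, $\F_T$ is
$(2\pi)^{-3}$ times the functional of \cite{HHSS} with an even pair wave function.
The \emph{normal state} $\Gamma_T$ has $\al=0$ and
$\gm=\gm_T=(1+e^{h/T})^{-1}$, with $\gm_0=1(h<0)$.

A pair with momenta $p$ and $Q-p$ has the one-particle energies
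\begin{equation}\label{ab}
a=h(p),\qquad b=h(Q-p).
\end{equation}
With $t_a=\tanh(a/2T)$, the Hessian of $\F_T$ at $\Gamma_T$ in the direction $\al_Q$
is $L_{T,Q}+V$, where $L_{T,Q}$ is the Fourier multiplier
\begin{equation}\label{L}
L_{T,Q}=\frac{a+b}{t_a+t_b}
\end{equation}
(see \cite{FHL,Roos} and Lemma~\ref{trial}). Note that $L_{T,0}=K$.

\begin{Theorem}\label{valid}
There is a universal constant $c_0>0$ with the following property. Let
$V\in L^{3/2}(\R^3)$ be real and even, $\mu\in\R$ and $T>0$. Assume that
\begin{itemize}
\item[(A)] $\mu\le c_0T$, \ or
\item[(B)] $V$ vanishes outside a ball $|x|\le R$ with $\mu R^2\le c_0$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(i)] The gas is superfluid, i.e., $\inf_{\de}\F_T<\F_T(\Gamma_T)$.
\item[(ii)] The normal state is linearly unstable, i.e.,
$\bra\psi,(L_{T,Q}+V)\psi\ket<0$ for some $Q\in\R^3$ and $\psi\in\Hs_Q$.
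\end{itemize}
In case {\rm(B)} they are also equivalent to
\begin{itemize}
\item[(iii)] $K+V$ has a negative eigenvalue with an even eigenfunction,
\end{itemize}
and {\rm(i)} and {\rm(iii)} remain equivalent at $T=0$. In all these cases
$\Gamma_T$ is the only minimizer if {\rm(i)} fails.
\end{Theorem}

In case (B) there is thus a unique critical temperature, and it equals the one
for even translation-invariant states. One might hope that (i) and (ii) are
equivalent without (A) or (B). The next theorem shows that they are not.

\begin{Theorem}\label{fails}
For every $\mu>0$ there are a real, even $V\in C_c^\infty(\R^3)$ and $T_1,c>0$ such
that for all $0<T\le T_1$
\[
L_{T,Q}+V\ge cT\ \text{ on }\Hs_Q\text{ for every }Q\in\R^3,
\qquad\text{but}\qquad \inf_\de\F_T<\F_T(\Gamma_T).
\]
\end{Theorem}

The problem is unchanged if $V(x)$ is replaced by $\lambda^2V(\lambda x)$ and
$(\mu,T)$ by $\lambda^2(\mu,T)$. Hence Theorem~\ref{valid} is optimal up to the
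value of $c_0$. The linear criterion holds for all potentials of range $R$ if
\[
\mu\le c_0\max\{T,R^{-2}\},
\]
and there is a universal $C_0$ such that it fails for one of them whenever
$\mu\ge C_0\max\{T,R^{-2}\}$.

Theorem~\ref{fails} still leaves room for a critical temperature that is not
given by the Hessian. This is ruled out as well.

\begin{Theorem}\label{reentrant}
For every $\mu>0$ there are a real, even $V\in C_c^\infty(\R^3)$ and temperatures
$0<T_1<T_2<T_3$ such that $\Gamma_T$ is the unique minimizer of $\F_T$ on $\de$ for
$0\le T\le T_1$ and for $T\ge T_3$, while the gas is superfluid at $T=T_2$.
\end{Theorem}

\begin{Remark}
The potentials in Theorems~\ref{fails} and~\ref{reentrant} are axially symmetric and
take both signs. We do not know whether such examples exist among radial or purely
attractive potentials.
\end{Remark}

Section~\ref{bounds} contains the estimates on the free energy used for all three
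theorems. Theorem~\ref{valid} is proved in Section~\ref{secvalid}, and
Theorems~\ref{fails} and~\ref{reentrant} in Section~\ref{secfail}. The letters $c,C$
denote positive constants that may change from line to line. We fix a smooth even
function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\section{Bounds on the Free Energy}\label{bounds}

We begin with upper bounds, obtained from plane-wave states of Fulde-Ferrell type
\cite{FF}.

\begin{Lemma}\label{trial}
{\rm(a)} For every $\mu$ and $T>0$, statement {\rm(ii)} of Theorem~\ref{valid}
implies {\rm(i)}.

{\rm(b)} If $\psi\in\Hs_Q$ and $u=(2\pi)^{3/2}\hat\psi$ satisfies $|u|\le\half$,
there is a $\Gamma\in\de$ with
\begin{equation}\label{trial0}
\F_0(\Gamma)-\F_0(\Gamma_0)\le\bra\psi,(|h|+V)\psi\ket
+(2\pi)^{-3}\int|a|\big(4|u|^4+|u|\,1_{ab<0}\big)\,dp .
\end{equation}
\end{Lemma}

\begin{proof}
Take $\al(x,y)=e^{iQ\cdot y}\psi(x-y)$ and a Fourier multiplier $\gm$. Conjugation
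with $1\oplus e^{iQ\cdot x}$ turns $\Gamma$ into the multiplier
\[
\begin{pmatrix}\gm(p)&u(p)\\ \overline{u(p)}&1-\gm(Q-p)\end{pmatrix}.
\]
For (a) we may assume that $\hat\psi$ is bounded with compact support. Take
$\gm=\gm_T$ and replace $\psi$ by $\lambda\psi$. Let $f(x)=x\ln x+(1-x)\ln(1-x)$, so
that $\Tr\Gamma\ln\Gamma=\half\Tr f(\Gamma)$. The divided difference of $f'$ at the
two diagonal entries equals $2L_{T,Q}/T$. Therefore
\[
\F_T(\Gamma)-\F_T(\Gamma_T)=\lambda^2\bra\psi,(L_{T,Q}+V)\psi\ket+O(\lambda^4).
\]
For (b) choose $|\gm-\gm_0|=|u|$ where $ab<0$. Elsewhere choose
\[
|\gm-\gm_0|=\half\big(1-\sqrt{1-4|u|^2}\big)\le|u|^2+4|u|^4 .
\]
The matrix then lies between $0$ and $1$, and \eqref{trial0} follows from
$\Tr h(\gm-\gm_0)=(2\pi)^{-3}\int|a|\,|\gm-\gm_0|$.
\end{proof}

For lower bounds we define $\Rr=\Rr(\Gamma)$ by
\begin{equation}\label{defR}
\F_T(\Gamma)-\F_T(\Gamma_T)=\sum_Q\bra\al_Q,(K+V)\al_Q\ket+\Rr .
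\end{equation}
Let $g=\gm-\gm_T$, $N=\Gamma(1-\Gamma)$ and $N_T=\Gamma_T(1-\Gamma_T)$. Then
\begin{align}
(N-N_T)_{11}&=-\al\al^*+(\half-\gm)g+g(\half-\gm_T),\label{N11}\\
N_{12}&=\al\gm_T-\gm_T\al+\al\bar g-g\al .\label{N12}
\end{align}
Note that $\al\al^*\le\gm(1-\gm)\le\frac14$. By transposition,
$\|\al f(h)\|_r=\|f(h)\al\|_r$ and $\|\bar gf(h)\|_2=\|f(h)g\|_2$ for real $f$. In each
Bloch fiber $h$ has discrete spectrum, and trace inequalities are applied fiber by
fiber.

The entropy is a concave function of $N$. Indeed, define $S$ by
$S(x(1-x))=-x\ln x-(1-x)\ln(1-x)$. Then
\[
S'(n)=\int_0^1\frac{2\,dt}{1-(1-4n)t^2}.
\]
This formula extends $S$ to all $n\geq0$, with $S''<0$ and with $S'$ decreasing from
$\infty$ to $0$. For $T>0$ the function
\[
G(\lambda)=\sup_{n\ge0}\big(TS(n)-\lambda n\big),\qquad\lambda>0,
\]
is therefore positive and smooth, with $G''>0$ and
\begin{equation}\label{Gprime}
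G'(K_T(x))=-\tfrac14\big(1-t_x^2\big).
\end{equation}
It has the form $G(\lambda)=TG_1(\lambda/T)$. By \eqref{Gprime}, $G_1$ and all its
derivatives decay exponentially. At $T=0$ we set $G=0$.

\begin{Lemma}\label{entropy}
Let $\Gamma\in\de$, and let $Y=K^{1/2}ZK^{1/2}$, where $Z$ is a self-adjoint operator
on $L^2\oplus L^2$ with the periodicity of $\Gamma$ and $\|Z\|\le\half$. Then
\begin{equation}\label{ent}
\Rr\ge\Tr Kg^2-\half\Tr Y(N-N_T)-\half\mathcal B(Y),
\end{equation}
where $\mathcal B(Y)=\Tr\big[G(K+Y)-G(K)-G'(K)Y\big]$.
\end{Lemma}

For $Y=0$ this is the known bound $\Rr\ge\Tr Kg^2$ of \cite{HLS,FHSS}. The
inequality in \cite{FHSS} also contains a remainder $\Tr(N-N_T)^2$. The lemma keeps
the full remainder, in Legendre-transformed form.

\begin{proof}
From $h=K(1-2\gm_T)$ and $\gm-\gm^2=N_{11}+\al\al^*$ we get
\[
\Tr h\gm=\Tr K\big(g^2+\al\al^*+N_{11}-\gm_T^2\big).
\]
Since $N_{22}=\overline{N_{11}}$ and $\Tr\Gamma\ln\Gamma=-\half\Tr S(N)$, this gives
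\[
\Rr=\Tr Kg^2+\half\Tr\big[KN-TS(N)\big]+\half\Tr G(K).
\]
Let $e_j$ be the eigenvectors of $N$ in a Bloch fiber. By the definition of $G$ and
Jensen's inequality,
\[
{\rm tr}\big[(K+Y)N-TS(N)\big]\ge-\sum_jG\big(\bra e_j,(K+Y)e_j\ket\big)
\ge-{\rm tr}\,G(K+Y).
\]
As $G'(K)=-N_T$, this proves \eqref{ent}.
\end{proof}

For $T>0$, with $a,b$ as in \eqref{ab}, consider the smooth functions
\[
J=\frac{G'(K_T(a))-G'(K_T(b))}{K_T(a)-K_T(b)}>0,\qquad
m=\frac{t_a-t_b}{2J}=\frac{2(K_T(a)-K_T(b))}{t_a+t_b}.
\]
Inserting $a=t_aK_T(a)$ and $b=t_bK_T(b)$ in \eqref{L} gives
\begin{equation}\label{LD}
L_{T,Q}-\half\big(K_T(a)+K_T(b)\big)=\half Jm^2\ge0 .
\end{equation}
On $\Hs_Q$ the multiplier $\half(K_T(a)+K_T(b))$ has the same quadratic form as $K$.
Our first application of Lemma~\ref{entropy} recovers all of the difference
\eqref{LD} at small total momentum.

\begin{proposition}\label{smallQ}
There are universal constants $\rho,c>0$ such that for all $T>0$, $\mu\in\R$ and
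$\Gamma\in\de$, with $Q_0=\rho T(T+\mu_+)^{-1/2}$,
\[
\Rr\ge\sum_{|Q|\le Q_0}\bra\al_Q,(L_{T,Q}-K)\al_Q\ket
+cT\big(\|g\|_2^2+\|\al\|_4^4\big).
\]
\end{proposition}

\begin{proof}
By scaling let $T=1$, so that $K\ge2$. The constants below do not depend on
$\rho\le1/16$. Put $\chi_Q=\chi(|Q|/Q_0)$, and define the periodic operator $y$ by
$\hat y_Q=-\chi_Q\,m\,\hat\al_Q$. We claim that
\begin{equation}\label{schur}
\|K^{-1/2}y\|_r=\|yK^{-1/2}\|_r\le C\rho\|\al\|_r,\qquad r=2,4,\infty .
\end{equation}
The equality holds because the kernel of $y$ is antisymmetric.

Let $\bra a\ket=1+|a|$. Then $Q_0|p|\le\rho\bra a\ket^{1/2}$, and for $|Q|\le2Q_0$
\[
|b-a|\le8\rho\bra a\ket^{1/2}\le\half\bra a\ket,\qquad
Q_0^{|j|}|\partial_Q^jb|\le C\rho\bra a\ket^{1/2}\quad(|j|\ge1).
\]
The function $m$ vanishes at $a=b$. In the region $|b-a|\le\half\bra a\ket$, the
difference $m-(a-b)$ and its derivatives decay exponentially in $|a|$. Hence
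$|\partial_b^im|\le C\bra a\ket^{1-i}$ there for $1\le i\le4$. By the chain rule,
$f(p,Q)=\chi_Qm\,K_1(a)^{-1/2}$ satisfies $Q_0^{|j|}|\partial_Q^jf|\le C\rho$ for
$|j|\le4$. Consequently
\[
f(p,Q)=\int\tilde f(p,v)e^{iv\cdot Q}dv,\qquad\int\sup_p|\tilde f(p,v)|\,dv\le C\rho .
\]
Multiplying each $\al_Q$ by $e^{iv\cdot Q}$ conjugates $\al$ with a translation, and
$\tilde f(p,v)$ acts by left multiplication. This proves \eqref{schur}.

We apply Lemma~\ref{entropy} with $Y=Y_1+Y_2$, where
\[
Y_1=\begin{pmatrix}0&y\\y^*&0\end{pmatrix},\qquad
Y_2=\rho\begin{pmatrix}\al\al^*&0\\0&0\end{pmatrix}.
\]
The operators $Z_i=K^{-1/2}Y_iK^{-1/2}$ satisfy $\|Z_i\|\le C\rho$,
$\|Z_i\|_4\le C\rho\|\al\|_4$ and $\|Z_2\|_2\le\rho\|\al\|_4^2$. In particular the
lemma applies for small $\rho$. Let
\[
X=\sum_Q\int\chi_QJm^2|\hat\al_Q|^2,\qquad X'=\sum_Q\int\chi_Q^2Jm^2|\hat\al_Q|^2 .
\]
The term $\al\gm_T-\gm_T\al$ in \eqref{N12} has the components
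$\half(t_a-t_b)\hat\al_Q=Jm\,\hat\al_Q$. Thus \eqref{N11}, \eqref{N12}, \eqref{schur}
and H\"older's inequality give
\begin{equation}\label{linpart}
-\half\Tr Y(N-N_T)\ge X+\frac\rho2\|\al\|_4^4-C\rho\|\al\|_4^2\|K^{1/2}g\|_2 .
\end{equation}

It remains to expand $\Phi(Z)=\Tr G(K+K^{1/2}ZK^{1/2})$. For $\lambda\ge1$ we can
write $G(\lambda)=\tilde G(1/\lambda)$ with $\tilde G\in C_c^\infty(\R)$. Then
\[
\Phi(Z)=\Tr\tilde G(A(Z)),\qquad A(Z)=K^{-1/2}(1+Z)^{-1}K^{-1/2},
\]
and $\Phi'(Z)=\Tr\tilde G'(A(Z))A'(Z)$. Represent $\tilde G'$ by its Fourier
transform and differentiate further with Duhamel's formula. Each resulting term
contains every direction of differentiation once, and otherwise only uniformly
bounded factors. Hence, for $\|Z\|\le\half$ and $n=2,3,4$,
\[
|\Phi^{(n)}(Z)[W_1,\dots,W_n]|\le C\prod_j\|W_j\|_{r_j},\qquad\sum_j1/r_j=1 .
\]
Since $\Phi$ is invariant under conjugation with $1\oplus(-1)$, the Taylor
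coefficients at $0$ that are odd in $Z_1$ vanish. Second-order perturbation theory
gives $\half\Phi''(0)[Z_1,Z_1]=X'$. The remaining terms of order two and three
contain $Z_2$, which we estimate in $\|\cdot\|_2$. Taylor's formula with a
fourth-order remainder thus yields
\[
\mathcal B(Y)\le X'+C\rho^2\|\al\|_4^4 .
\]
Together with \eqref{linpart}, we obtain for small $\rho$
\[
\Rr\ge X-\half X'+\half\Tr Kg^2+\frac\rho4\|\al\|_4^4 .
\]
The claim follows from \eqref{LD}, since $2\chi_Q-\chi_Q^2$ is non-negative and
equals $1$ for $|Q|\le Q_0$.
\end{proof}

The second application concerns low temperatures. It quantifies the cost of
pairing a particle outside the Fermi sphere with one inside. Let $\mu>0$ and
$0<\delta<1$, and fix $\ell\in\R^3$ with $|\ell|=2\sqrt{\mu+1}$. Define the Fourier
multiplier $\Pi_Q$ and the quadratic form $\M_Q$ by
\begin{equation}\label{Pi}
\Pi_Q=1(\delta\le a\le1,\ b\le-\delta),\qquad
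\M_Q(\psi)=\re\bra\Pi_Q\psi,e^{-i\ell\cdot x}\psi\ket .
\end{equation}
Since $h(p)\le1$ implies $h(p+\ell)\ge1$, we have
\begin{equation}\label{Mbound}
|\M_Q(\psi)|\le\delta^{-1/2}\bra\psi,|h|\psi\ket .
\end{equation}

\begin{proposition}\label{lowT}
There is a universal $0<c_1\le\half$ such that for every $\delta$ and all
sufficiently small $T\ge0$
\[
\Rr\ge c_1\delta^{3/4}\Big|\sum_Q\M_Q(\al_Q)\Big|-\vartheta_T\Tr|h|\al\al^*
\qquad\text{for all }\Gamma\in\de .
\]
Here $\vartheta_T$ does not depend on $\Gamma$ and tends to $0$ as $T\to0$.
\end{proposition}

\begin{proof}
Let $P_\pm=1(\pm h\ge\delta)$, $P=P_++P_-$ and $P_1=1(h\ge1)$. Suppose that $Y=PYP$
and $\|Y\|\le\delta/2$. Expanding in the eigenbases of $K$ and $K+Y$ on the range of
$P$ (Klein's inequality) gives $\mathcal B(Y)\le\eps_T\|Y\|_2^2$, where
$\eps_T=\half\sup_{\lambda\ge\delta/2}G''(\lambda)\to0$ as $T\to0$. Hence
Lemma~\ref{entropy} implies
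\begin{equation}\label{test}
|\Tr Y(N-N_T)|\le2\Rr+\eps_T\|Y\|_2^2,\qquad\|Pg\|_2^2\le\Rr/\delta .
\end{equation}
The choice $Y=\delta P\al\al^*P\oplus0$ and \eqref{N11} give
\[
\delta\|P\al\|_4^4\le\delta\|P\al\|_4^2(\Rr/\delta)^{1/2}+2\Rr
+\eps_T\delta^2\|P\al\|_4^4 .
\]
The same argument applies with $(P_1,1)$ in place of $(P,\delta)$. For small $T$ we
conclude that
\begin{equation}\label{quartic}
\|P\al\|_4^4\le C\Rr/\delta,\qquad\|P_1\al\|_4^4\le C\Rr .
\end{equation}

Now $\sum_Q\M_Q(\al_Q)=\re\Tr y^*\al$ with
\[
y=1(\delta\le h\le1)\,e^{-i\ell\cdot x}P_1\,\al\,e^{i\ell\cdot x}P_- .
\]
This operator satisfies $\|y\|_4^4\le C\Rr$ and $\|y\|_2\le\|P\al\|_2$. Split it as
$y=y_1+y_2$, where $y_1=y\,1(|y|\le\delta^{1/4})$. Then
\[
|\Tr y_2^*\al|\le\|y_2\|_1\le\delta^{-3/4}\|y\|_4^4\le C\delta^{-3/4}\Rr .
\]
For $y_1=P_+y_1P_-$ we use \eqref{N12} in the form
\[
\al=N_{12}+(g\al-\al\bar g)+\big(\gm_T\al+\al(1-\gm_T)\big).
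\]
Taking for $Y$ in \eqref{test} the off-diagonal matrix with entries
$\half\delta^{3/4}y_1$ and $\half\delta^{3/4}y_1^*$, we get
\[
\delta^{3/4}|\re\Tr y_1^*N_{12}|\le2\Rr+\eps_T\|P\al\|_2^2 .
\]
The second term contributes at most
$2\|y\|_4\|P\al\|_4\|Pg\|_2\le C\delta^{-3/4}\Rr$, by \eqref{test} and
\eqref{quartic}. The third contributes at most $2e^{-\delta/T}\|P\al\|_2^2$. Since
$\|P\al\|_2^2\le\delta^{-1}\Tr|h|\al\al^*$, the proposition follows.
\end{proof}

\section{Validity of the Linear Criterion}\label{secvalid}

Every $\psi\in\Hs_{2q}$ has the form $e^{iq\cdot x}\varphi$ with $\varphi$ even. Then
\[
\bra\psi,(K+V)\psi\ket=\bra\varphi,(D_q+V)\varphi\ket,\qquad
D_q(p)=\half\big(K_T(h(p+q))+K_T(h(p-q))\big).
\]
Convexity gives $D_q(p)\ge K_T(p^2+q^2-\mu)$, and hence
\begin{equation}\label{pointwise}
D_q\ge K\qquad\text{if }q^2\ge2\mu .
\end{equation}
For smaller $q$ the pointwise inequality can fail. It has the following substitute
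at short range.

\begin{Lemma}\label{short}
There is a universal $c_0>0$ such that for $\mu R^2\le c_0$, $T>0$, $q\in\R^3$ and
every even $\Delta\in H^{-1}(\R^3)$ supported in $|x|\le R$,
\[
\bra\Delta,D_q^{-1}\Delta\ket\le\bra\Delta,K^{-1}\Delta\ket .
\]
\end{Lemma}

\begin{proof}
By \eqref{pointwise} and scaling we may assume that $\mu=1$, $0<|q|\le\sqrt2$, and
that $R$ is small. Write $p=\sqrt t\,\omega$ with $|\omega|=1$, and put
\[
B=1/K_T,\qquad F=|\hat\Delta|^2,\qquad s=t-1+q^2,\qquad d=2p\cdot q .
\]
Then $D_q\ge\max\{K_T(s),|d|\}$. For $x>0$ the derivative $-B'(x)$ is bounded above
and below by constant multiples of $x/(x+T)^3$.

{\it Step 1: Large momenta.} Define $M\ge0$ by
$RM^2=\int_{|p|\ge1/R}F|p|^{-4}dp$. The bound on $B'$ gives
\begin{equation}\label{high}
\int_{|p|\ge2}\big(B(t-1)-D_q^{-1}\big)F\,dp\ge c\,q^2(1+T)^{-3}RM^2 .
\end{equation}
For distributions $f\in H^{-2}$ supported in the closed unit ball,
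$\int_{|p|\ge1}|\hat f|^2|p|^{-4}$ is comparable to $\|f\|_{H^{-2}}^2$. Indeed, the
restriction of $\hat f$ to $|p|\le1$ is a compact map, and the entire function
$\hat f$ cannot vanish for $|p|\ge1$ unless $f=0$. The $H^{-2}$ norm in turn bounds
$\hat f$ and its second derivatives on $|p|\le1$. Rescaling, and using
$\nabla\hat\Delta(0)=0$, we find
\begin{equation}\label{flat}
|\hat\Delta|\le CM,\qquad|\partial_t\hat\Delta|\le CR^2M\qquad\text{for }t\le4 .
\end{equation}
Let $I$ be the integral in \eqref{high} taken over $|p|\le2$ instead. It suffices to
prove that
\begin{equation}\label{low}
I\ge-Cq^2(1+T)^{-3}R^2\ln(1/R)M^2 .
\end{equation}

{\it Step 2: Small momenta.} Let $\theta=R^2|q|^3$ and $B_\theta=\min\{B,1/\theta\}$.
Then $I\ge I_1+I_2$, where
\[
I_1=\int_{|p|\le2}\big(B_\theta(t-1)-B_\theta(s)\big)F\,dp,\qquad
I_2=\int_{|p|\le2}\big(B_\theta(s)-D_q^{-1}\big)F\,dp .
\]
The integrand of $I_2$ is negative only where $D_q<\theta$. This requires $T<1$ and
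$|s|,|d|<\theta$. After integrating over the angle around $q$, the measure $dp$
becomes $\pi/(2|q|)$ times Lebesgue measure on part of the $(s,d)$-plane. Since
$D_q\geq\max\{|s|,|d|\}$, the negative part of $I_2$ is at most
$CM^2\theta/|q|=Cq^2R^2M^2$.

For $0\le\lambda\le q^2$ and $0\le t\le4$ let
\[
W_\lambda(t)=B_\theta(t-1+\lambda)-B_\theta(3+\lambda)\ge0 .
\]
An integration by parts and \eqref{flat} give
\begin{align}
I_1&=\half\int_0^{q^2}\!d\lambda\int d\omega\int_0^4W_\lambda\,
\partial_t(\sqrt t\,F)\,dt\notag\\
&\ge-CR^2M\int_0^{q^2}\!d\lambda\int d\omega\int_0^4W_\lambda|\hat\Delta|\,dt .
\label{I1}
\end{align}
If $T\ge1$, then $W_\lambda\le CT^{-3}$. If $T<1$, then
$\int_0^4W_\lambda\,dt\le C\ln(2+1/(T+\theta))$. This proves \eqref{low} when
$\tau:=T+|q|\ge\half$.

{\it Step 3: The case $\tau<\half$.} Now $\int_0^4W_\lambda\,dt\le C\xi$ with
$\xi=\ln(1/(R\tau))$. We compensate this logarithm by the positive part of $I_2$. We
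use that
\[
D_q-K_T(s)\ge\frac{c\,d^2}{T+|d|}\qquad\text{if }|s|\le\max\{T,|d|/4\}.
\]
For $|d|\le8T$ this follows from $K_T''\ge c/T$ on $[-10T,10T]$. For $|d|>8T$ it
follows from $K_T(s)\le|d|/2$.

Let $\Omega=\{\omega:|\omega\cdot q|\ge\sqrt\tau\,|q|\}$, and consider the momenta with
$\omega\in\Omega$ and $|s|\le\tau^{3/2}/8$. There $\sqrt\tau\,|q|\le|d|\le4|q|$. Hence
$D_q-K_T(s)\ge cq^2$ and $2\theta\le D_q\le C\tau$, so that
\[
B_\theta(s)-D_q^{-1}\ge cq^2/\tau^2 .
\]
Let $X^2$ be the minimum of $\int_\Omega F\,d\omega$ over this range of $t$, attained
at $t_0$. The positive part of $I_2$ is then at least $cq^2\tau^{-1/2}X^2$. The
complement of $\Omega$ has area $4\pi\sqrt\tau$, and
$|t-t_0|\le|t-1+\lambda|+C\tau$. Thus \eqref{flat} gives
\[
\int|\hat\Delta(\sqrt t\,\omega)|\,d\omega\le
C\big(X+\sqrt\tau M+M|t-1+\lambda|\big).
\]
We insert this in \eqref{I1} and use $|x|B(x)\le1$. The result is
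\begin{align*}
I&\ge q^2\Big[c\tau^{-1/2}X^2-CR^2M\xi X-CR^2M^2(1+\sqrt\tau\,\xi)\Big]\\
&\ge-Cq^2R^2M^2\big(1+\sqrt\tau\,\xi+R^2\sqrt\tau\,\xi^2\big),
\end{align*}
which implies \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valid}]
The implication (ii) $\Rightarrow$ (i) is Lemma~\ref{trial}(a), and (iii)
$\Rightarrow$ (ii) holds because $L_{T,0}=K$. At $T=0$, (iii) $\Rightarrow$ (i)
follows from \eqref{trial0} with $Q=0$, applied to a small multiple of a function
with bounded Fourier transform.

Assume (A), and suppose that (ii) fails. For small $c_0$ we have $Q_0^2\ge8\mu$. Since
$K+V\ge0$ on $\Hs_0$, \eqref{pointwise} shows that $K+V\ge0$ on $\Hs_Q$ for
$|Q|>Q_0$. For $|Q|\le Q_0$ we use $L_{T,Q}+V\ge0$. By \eqref{defR} and
Proposition~\ref{smallQ},
\begin{equation}\label{coercive}
\F_T(\Gamma)-\F_T(\Gamma_T)\ge cT\big(\|g\|_2^2+\|\al\|_4^4\big),
\end{equation}
so $\Gamma_T$ is the unique minimizer.

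Assume (B), and suppose that (iii) fails. As $V$ is relatively form-compact, this
means that $K+V\ge0$ on even functions. Let first $T>0$, and let $\varphi\in H^1$ be
even. Let $\varphi'$ minimize $\bra\varphi',K\varphi'\ket$ among the functions in
$H^1$ that agree with $\varphi$ on $|x|\le R$. It is unique, hence even, and
$\Delta=K\varphi'$ annihilates all functions vanishing on that ball. By
Lemma~\ref{short},
\[
\bra\varphi',K\varphi'\ket=\bra\Delta,\varphi\ket
\le\bra\Delta,D_q^{-1}\Delta\ket^{1/2}\bra\varphi,D_q\varphi\ket^{1/2}
\le\bra\varphi',K\varphi'\ket^{1/2}\bra\varphi,D_q\varphi\ket^{1/2}.
\]
Therefore $\bra\varphi,(D_q+V)\varphi\ket\ge\bra\varphi',(K+V)\varphi'\ket\ge0$. Thus
$K+V\ge0$ on every $\Hs_Q$, and \eqref{coercive} follows as before.

If (iii) fails at $T=0$, it fails for all $T>0$. Letting $T\to0$ in the last
inequality gives $|h|+V\ge0$ on every $\Hs_Q$. Hence
$\F_0(\Gamma)-\F_0(\Gamma_0)\ge\Tr|h|g^2$. The right side vanishes only if
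$\gm=\gm_0$, and then $\al\al^*\le\gm_0(1-\gm_0)=0$.
\end{proof}

\section{Failure of the Linear Criterion}\label{secfail}

By scaling it suffices to treat one value of $\mu>0$, which we choose next. Write
$x=(x_\perp,z)$ and $p=(p_\perp,\kappa)$, and consider on $L^2(\R^2)$ the operator
\[
A(\nu)=|p_\perp^2-\nu|+x_\perp^2 .
\]
In momentum space it is a Schr\"odinger operator with a confining potential. Its
lowest eigenvalue $e(\nu)$ is simple. The Fourier transform $\hat\phi_\nu$ of the
normalized ground state is radial, bounded and strictly positive. Since
$\|A(\nu)-A(\nu')\|\le|\nu-\nu'|$, the ground state projection is locally Lipschitz in
$\nu$. The domain embeds in $H^2(\R^2)$, so $\hat\phi_\nu(p_\perp)$ is jointly
continuous.

We have $e(\nu)=2-\nu$ for $\nu\le0$, and a Gaussian trial function gives $e(\nu)<2$
for small $\nu>0$. On the other hand $e(\nu)>2$ for large $\nu$. Indeed, if
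$e(\nu)\le2$, at least half of the mass of $\hat\phi_\nu^2$ lies in the annulus
$|p_\perp^2-\nu|\le4$, which has area at most $8\pi$. This bounds $\nu$, because for a
radial function
\[
\hat\phi_\nu(p_\perp)^2\le\frac{\|\nabla\hat\phi_\nu\|}{\pi|p_\perp|}
\le\frac{\sqrt2}{\pi|p_\perp|}.
\]
For $\nu>0$, $A(\nu)$ is unitarily equivalent to
$\nu|p_\perp^2-1|+\nu^{-1}x_\perp^2$, so $e$ is real analytic there. Hence $e$ attains
its minimum $e_*$ at finitely many points, all positive. Let $\nu_*$ be the smallest
one, and put $\phi=\phi_{\nu_*}$. We fix
\[
\mu=\nu_*+k^2,
\]
with $k>0$ so small that $\nu_*$ is the only minimum point in $(-\infty,\mu]$. We take
the vector $\ell$ in \eqref{Pi} orthogonal to the $z$-axis.

The energy of a pair in the infinite tube is
\[
\E(\psi)=\bra\psi,(|h|+x_\perp^2-e_*)\psi\ket=\int\E_\kappa\,d\kappa,\qquad
\E_\kappa=\bra\psi_\kappa,(A(\mu-\kappa^2)-e_*)\psi_\kappa\ket\ge0,
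\]
where $\psi_\kappa\in L^2(\R^2)$ is the Fourier transform of $\psi$ in $z$. Let
$\pi_\kappa$ be the projection onto $\phi_{\mu-\kappa^2}$, and let
$\psi_\kappa^\perp=(1-\pi_\kappa)\psi_\kappa$. The spectral gap of $A(\nu)$ and the
choice of $\mu$ give, for every $\eta>0$,
\begin{equation}\label{gap}
\E_\kappa\ge c\|\psi_\kappa^\perp\|^2,\qquad
\E_\kappa\ge c_\eta(1+\kappa^2)\|\psi_\kappa\|^2\quad\text{if }\big||\kappa|-k\big|\ge\eta .
\end{equation}

We perturb the tube by
\[
w(z)=(1+z^2)^{-1}-w_0(z),
\]
where $0\le w_0\in C_c^\infty(\R)$ is even, has integral $2\pi$, and is concentrated
so close to $\pm\pi/(2k)$ that
\begin{equation}\label{w}
\int w\,dz<0<\int w\cos^2(kz)\,dz .
\end{equation}

\begin{Lemma}\label{key}
There are constants $c,C$ such that for all $0<\delta<\half$, $Q\in\R^3$ and
$\psi\in\Hs_Q$ with $\E(\psi)<\infty$,
\begin{align}
-\int w|\psi|^2&\le C\delta\|\psi\|^2
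+C\ln(1/\delta)\big(\E(\psi)+\|\Pi_Q\psi\|^2\big),\label{key1}\\
\M_Q(\psi)&\ge c\|\Pi_Q\psi\|^2-C\E(\psi).\label{key2}
\end{align}
\end{Lemma}

\begin{proof}
On the compact set $h(p)\le1$, the functions $\hat\phi_{\mu-\kappa^2}(p_\perp)$ and
$\hat\phi_{\mu-\kappa^2}(p_\perp+\ell)$ are bounded above and below. Let $f(p)$ be the
second divided by the first. Then, on this set,
\[
\hat\psi(p+\ell)=f(p)\hat\psi(p)+\hat\psi^\perp(p+\ell)-f(p)\hat\psi^\perp(p).
\]
Now \eqref{key2} follows from \eqref{gap} and the Schwarz inequality. For
\eqref{key1} we fix a small $0<\eta\le k$ and distinguish two cases.

{\it Case 1: $Q$ is within $\eta$ of $\pm2ke_3$.} By reflection we may take the plus
sign. Write $\kappa=Q_3/2+t$. Since $\|\psi_\kappa\|$ is even in $t$,
\[
\Big|\int w|\psi|^2\Big|\le\|w\|_1\sup_z\|\psi(\cdot,z)\|^2
\le C\Big(\int_0^\infty\|\psi_\kappa\|\,dt\Big)^2 .
\]
The range $t\le2\delta/k$ contributes at most $C\delta^{1/2}\|\psi\|$ to the last
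integral. The range $t\ge\eta$ contributes at most $C\E(\psi)^{1/2}$, by \eqref{gap}.

Let $2\delta/k\le t\le\eta$. With $\nu=\mu-\kappa^2>0$ we have
\[
a=p_\perp^2-\nu,\qquad b=(p_\perp-Q_\perp)^2-\nu-2Q_3t .
\]
In the $p_\perp$-plane, $\{b\le-\delta\}$ is a disc of area $\pi(\nu+2Q_3t-\delta)$,
on which $a\le1$ if $\eta$ is small. The set $\{a<\delta\}$ is a disc of area
$\pi(\nu+\delta)$. Hence the section of the support of $\Pi_Q$ at $\kappa$ has area at
least $2\pi(Q_3t-\delta)\ge\pi kt$. As $\hat\phi_\nu\ge c$ on this section,
\[
ct\|\pi_\kappa\psi_\kappa\|^2\le\|(\Pi_Q\psi)_\kappa\|^2+\|\psi_\kappa^\perp\|^2 .
\]
Thus $t\|\psi_\kappa\|^2\le C(\|(\Pi_Q\psi)_\kappa\|^2+\E_\kappa)$. The Schwarz
inequality with weight $t$ now gives \eqref{key1}.

{\it Case 2: $|Q\pm2ke_3|\ge\eta$ for both signs.} We show that
$-\int w|\psi|^2\le C\E(\psi)$. Let $\|\psi\|_*^2=\int(1+z^2)^{-1}|\psi|^2$, and let
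$\mathcal Z$ be the two-dimensional space spanned by $\phi(x_\perp)e^{\pm ikz}$. We
first claim that for every $z_0>0$ and small $\sigma>0$
\begin{equation}\label{approx}
\inf_{\zeta\in\mathcal Z}\int_{|z|\le z_0}|\psi-\zeta|^2\le
C_{z_0}\sigma\|\psi\|_*^2+C_\sigma\E(\psi).
\end{equation}
Put $\chi_\pm(\kappa)=\chi((\kappa\mp k)/\sigma)$ and
$\psi'_\kappa=(\chi_++\chi_-)\pi_\kappa\psi_\kappa$. By \eqref{gap},
$\|\psi-\psi'\|^2\le C_\sigma\E(\psi)$. Take
$\zeta=(2\pi)^{-1/2}\sum_\pm e^{\pm ikz}\pi_k\int\chi_\pm\psi_\kappa\,d\kappa$. Then
\[
(\psi'-\zeta)(\cdot,z)=(2\pi)^{-1/2}\int F_z(\kappa)\psi_\kappa\,d\kappa,\qquad
F_z=\sum_\pm\chi_\pm\big(e^{i\kappa z}\pi_\kappa-e^{\pm ikz}\pi_k\big).
\]
For $|z|\le z_0$, the function $F_z$, with values in the Hilbert-Schmidt operators, is
bounded by $C_{z_0}\sigma$ and has Lipschitz constant $C_{z_0}$. Its support has
measure at most $8\sigma$, so $\|F_z\|_{H^1(\R)}^2\le C_{z_0}\sigma$. By Plancherel's
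theorem, $\|(\psi'-\zeta)(\cdot,z)\|\le C\|F_z\|_{H^1}\|\psi\|_*$. This proves
\eqref{approx}.

If the assertion of Case 2 were false, there would be $Q_n$ as above and
$\psi_n\in\Hs_{Q_n}$ with
\[
\|\psi_n\|_*^2+n\E(\psi_n)<\int w_0|\psi_n|^2=1 .
\]
By \eqref{approx}, a subsequence converges in $L^2$ of every slab $|z|\le z_0$ to some
\[
\zeta=\phi(x_\perp)(A_+e^{ikz}+A_-e^{-ikz})\ne0,\qquad\int w|\zeta|^2\le0 .
\]
Since $\psi_n(x)=e^{iQ_n\cdot x}\psi_n(-x)$, the Riemann-Lebesgue lemma shows that
$Q_n$ is bounded. A limit point $Q$ satisfies $\zeta(x)=e^{iQ\cdot x}\zeta(-x)$, which
forces $Q\in\{0,\pm2ke_3\}$. Hence $Q=0$ and $A_+=A_-$. This contradicts \eqref{w}.
\end{proof}

The next lemma lets us cut off the tube. Let $\mathcal Q_Q$ denote either of the two
families of quadratic forms
\begin{equation}\label{forms}
\bra\psi,(|h|+\Pi_Q)\psi\ket\qquad\text{or}\qquad
\bra\psi,|h|\psi\ket+c_1\delta^{3/4}\M_Q(\psi).
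\end{equation}
By \eqref{Mbound} we can write
$\mathcal Q_Q(\psi)=\bra|h|^{1/2}\psi,B_Q|h|^{1/2}\psi\ket$ with
$\half\le B_Q\le C_\delta$. The operators $B_Q$ are strongly continuous in $Q$, because
the $\Pi_Q$ are.

\begin{Lemma}\label{cut}
Let $V_1$ be smooth and even, with $V_1\ge1$ outside a ball. Assume that
$\mathcal Q_Q(\psi)+\int V_1|\psi|^2>0$ for all $Q$ and all $0\ne\psi\in\Hs_Q$. Then
for large $n$ the potential $V=\chi(|x|/n)V_1$ satisfies $V\le V_1$ and
\begin{equation}\label{cutineq}
(1-1/n)\mathcal Q_Q(\psi)+\int V|\psi|^2\ge0\qquad\text{for all $Q$ and }\psi\in\Hs_Q .
\end{equation}
\end{Lemma}

\begin{proof}
The bound $V\le V_1$ is clear. Write $V_1=W_1-W_2$, where $W_1\ge1$ and $W_2\ge0$ is a
multiple of the characteristic function of a ball. If \eqref{cutineq} fails for
infinitely many $n$, there are $\psi_n\in\Hs_{Q_n}$ with
\[
(1-1/n)\mathcal Q_{Q_n}(\psi_n)+\int\chi(|x|/n)W_1|\psi_n|^2<\int W_2|\psi_n|^2=1 .
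\]
Then $\psi_n$ is bounded in $L^2_{\rm loc}$, and $v_n=|h|^{1/2}\psi_n$ is bounded in
$L^2$. Hence $h\psi_n$ is bounded in $H^{-1}$, and $\psi_n$ is bounded in
$H^1_{\rm loc}$ by elliptic regularity.

Along a subsequence, $\psi_n\to\psi$ in $L^2_{\rm loc}$ and $v_n\rightharpoonup v$. We
have $\int W_2|\psi|^2=1$, and $\psi\in L^2$ by Fatou's lemma. Since $h$ is local,
$h\psi=\sgn(h)|h|^{1/2}v$ in the sense of distributions. Thus $v=|h|^{1/2}\psi$ and
$\psi\in H^1$. As in the previous proof, we may assume that $Q_n\to Q$, and then
$\psi\in\Hs_Q$. Finally,
\[
\bra v_n,B_{Q_n}v_n\ket\ge2\re\bra v_n,B_{Q_n}v\ket-\bra v,B_{Q_n}v\ket
\to\bra v,B_Qv\ket .
\]
Together with Fatou's lemma this gives $\mathcal Q_Q(\psi)+\int V_1|\psi|^2\le0$, a
contradiction.
\end{proof}

Both examples are obtained from
\[
V_0=x_\perp^2-e_*+\eps\,w(z)+E,
\]
with small parameters $\eps,E>0$. The constants $c,C$ below do not depend on them.
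Choose $C'$ with $V_0\ge1-C'$, and put
\[
V_1=V_0+C'\big(1-\chi(|x|/R_0)\big),\qquad V=\chi(|x|/n)V_1 .
\]
Then $V_1\ge V_0$, and $V\in C_c^\infty(\R^3)$ is even.

We also use the same trial function in both proofs. For small $\sigma>0$ let
$Q=2ke_3$, $t=\kappa-k$, and
\[
\hat\psi_\sigma(p)=(2\sigma)^{-1/2}\hat\phi(p_\perp)\,1(|t|\le\sigma).
\]
Then $\psi_\sigma\in\Hs_Q$ is normalized. The energies \eqref{ab} are $a,b=s\pm d$, with
\[
s=p_\perp^2-\nu_*+t^2,\qquad d=2kt .
\]
Since $|\psi_\sigma|^2=\phi(x_\perp)^2\sin^2(\sigma z)/(\pi\sigma z^2)$, dominated
convergence and \eqref{w} give $\int w|\psi_\sigma|^2\le-c\sigma$. Using
$A(\nu_*)\phi=e_*\phi$, we obtain
\begin{equation}\label{upper}
\int|s||\hat\psi_\sigma|^2+\int V|\psi_\sigma|^2\le2\sigma^2+E-c\eps\sigma .
\end{equation}
Indeed, this holds for $V_0$ with $\sigma^2$ in place of $2\sigma^2$. It thus holds for
$V_1$ if $R_0$ is large, and then for $V\le V_1$. The parameters are chosen in the
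following order: first $\eps$, which fixes $E$, $\delta$ and $\sigma$, then $R_0$, then
$n$, and finally $T_1$.

\begin{proof}[Proof of Theorem~\ref{fails}]
Let $E=\delta=\eps^5$ and $\sigma=\eps^{7/2}$. For small $\eps$, \eqref{key1} gives
\[
|h|+\Pi_Q+V_0\ge E/2\qquad\text{on every }\Hs_Q .
\]
Hence \eqref{cutineq} holds for the first form in \eqref{forms}. By \eqref{LD},
$L_{T,Q}\ge\half(|a|+|b|)$ and $L_{T,Q}\ge2T$. On the support of $\Pi_Q$, the mean
value theorem gives $L_{T,Q}\ge2T\cosh^2(\delta/2T)$, which exceeds $2+\mu$ for small
$T$. Therefore $L_{T,Q}\ge|h|+\Pi_Q$ on $\Hs_Q$ for small $T$, uniformly in $Q$. It
follows that
\[
L_{T,Q}+V\ge\frac1nL_{T,Q}\ge\frac{2T}n\qquad\text{on }\Hs_Q .
\]

To show that the normal state is nevertheless unstable, we apply \eqref{trial0} to
$\lambda\psi_\sigma$. Here $\lambda$ is such that
$u=\eta\,\hat\phi(p_\perp)1(|t|\le\sigma)$ with $\eta=\sigma^{2/3}$, so that
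$\lambda^2=2(2\pi)^{-3}\sigma\eta^2$. The set $\{ab<0\}=\{|s|<|d|\}$ has sections of
area at most $C\sigma$, and on it $|a|,|b|\le C\sigma$. Off this set
$\half(|a|+|b|)=|s|$. Hence, by \eqref{upper},
\[
\lambda^{-2}\big(\F_0(\Gamma)-\F_0(\Gamma_0)\big)\le
C\Big(\sigma^2+\eta^2+\frac{\sigma^2}\eta\Big)+E-c\eps\sigma
\le C\eps^{14/3}-c\eps^{9/2}.
\]
This is negative for small $\eps$. Since $\F_T(\Gamma)\le\F_0(\Gamma)$, and
$\F_T(\Gamma_T)\to\F_0(\Gamma_0)$ as $T\to0$, we have $\F_T(\Gamma)<\F_T(\Gamma_T)$ for
all small $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reentrant}]
Let $\delta=\eps^{5/4}$, $E=\eps^{17/8}$ and $\sigma=\eps^{17/16}$. By \eqref{key2},
for small $\eps$,
\[
\E(\psi)+c_1\delta^{3/4}\M_Q(\psi)\ge c\,\delta^{3/4}\big(\E(\psi)+\|\Pi_Q\psi\|^2\big).
\]
Now $\delta^{3/4}=\eps^{15/16}\gg\eps\ln(1/\delta)$ and $\eps\delta\ll E$. Thus
\eqref{key1} shows that the second form in \eqref{forms} satisfies
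$\mathcal Q_Q+V_0\ge E/2$ on every $\Hs_Q$, and \eqref{cutineq} holds for it. We combine
this with \eqref{defR}, Proposition~\ref{lowT}, and the bounds $K\ge|h|$ and
$\mathcal Q_Q\ge\half|h|$. The result is
\[
\F_T(\Gamma)-\F_T(\Gamma_T)\ge\Big(\frac1{2n}-\vartheta_T\Big)\Tr|h|\al\al^*
\qquad\text{for all }\Gamma\in\de .
\]
Choose $T_1>0$ such that the bracket is positive for $0\le T\le T_1$. Then
$\F_T(\Gamma)\le\F_T(\Gamma_T)$ forces $\al=0$, and $\Rr\ge\Tr Kg^2$ forces $g=0$. The
same conclusion holds for $T\ge T_3$ if $2T_3>\|V\|_\infty$, because then $K+V>0$.

It remains to treat $T=T_2:=\sigma$. On the support of $\hat\psi_\sigma$ we have
$|d|\le2kT$, and hence
\[
L_{T,Q}=s\,\frac{\cosh(s/T)+\cosh(d/T)}{\sinh(s/T)}\le|s|+CTe^{-|s|/2T}.
\]
The integral of the last term against $|\hat\psi_\sigma|^2$ is at most $CT^2$, since
$\hat\phi$ is bounded. By \eqref{upper},
\[
\bra\psi_\sigma,(L_{T,Q}+V)\psi_\sigma\ket\le C\sigma^2+E-c\eps\sigma
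\le C\eps^{34/16}-c\eps^{33/16}<0
\]
for small $\eps$. By Lemma~\ref{trial}(a) the gas is superfluid at $T_2$, which
therefore lies between $T_1$ and $T_3$.
\end{proof}

\end{document}
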